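\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{An elementary approach to Fano quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franzen, Reineke and Sabatini on Fano
quiver moduli, including its assertions on rationality and cohomology, in which
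Schofield's birational classification is replaced by a single induction along
the Euclidean algorithm.
\end{abstract}
\maketitle
\parindent0pt
\parskip1ex

\section{Introduction}

A moduli space of stable quiver representations is the quotient of an open
subset of a vector space by a product of general linear groups \cite{King}.
Franzen, Reineke and Sabatini \cite[Theorem 4.2]{FRS} showed that many Fano
varieties arise in this way. If the quiver is acyclic, and the dimension vector
is coprime and amply stable for its canonical stability, then the moduli space
is a smooth projective Fano variety with explicit dimension, Picard rank and
index, it is rational, and its cohomology is algebraic.

Their proof has three parts of unequal depth. The Fano property comes from a
study of the ample cone, a four-term sequence relating the tangent bundle to the
tautological bundles, and a calculation with Chern classes. Algebraicity of the
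cohomology is quoted from King and Walter \cite[Theorem 3]{KW}. Rationality, by
far the hardest part, is quoted from Schofield \cite[Theorem 6.4]{Sch}. He first
treats generalized Kronecker quivers, using reflection functors and
preprojective representations. He then reduces an arbitrary Schur root to a
two-vertex quiver with loops, by analysing the subrepresentations of a general
representation, and finally treats these quivers. His induction passes through
divisible dimension vectors and involves central simple algebras. Recent
accounts rely on the same three sources, see \cite[Section 2.1]{BR}.

Here we derive the complete statement directly from the quotient construction
(see Theorem \ref{main}). Apart from this construction, we use only textbook
algebraic geometry and Rosenlicht's theorems on rational quotients. From the
representation theory of quivers we need nothing but Schur's lemma.

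The main simplification concerns rationality. Bringing a general linear map
between spaces of dimensions $a\leq b$ into normal form leaves a group with
reductive quotient $\GL_a\times\GL_{b-a}$, which is one step of the Euclidean
algorithm. Two things prevent us from simply repeating this step: the new group
has a unipotent radical, and the next matrix may be an endomorphism, which has
no dense orbit. We therefore work with varieties which can be reduced to a point
by successive quotients by vector groups, \emph{not required to act freely}. In
this class the unipotent radical can be divided out at no cost, and a fixed
point argument shows that the endomorphisms can always be postponed. To our
knowledge this proof is new. It does not cover the case of divisible dimension
vectors in \cite{Sch}, which plays no role in \cite{FRS}.

Several ingredients have earlier sources. The normal form step is the edge
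reduction from the theory of matrix problems \cite{KR}, used here through the
slice method of invariant theory (see \cite{CS}). Treating a variety layer by
layer is in the spirit of Miyata \cite{Miy}, and a Euclidean induction of a
different kind proves rationality for moduli of bundles on curves in \cite{KS}.
The fixed point argument is the ``going down'' of Koll\'ar and Szab\'o
\cite[Appendix]{RY1}, applied to finite subgroups of the type used in
\cite{RY2}. The remaining parts of the proof are condensed versions of known
arguments. We read off the anticanonical bundle from the tangent sequence of the
quotient map, as Fei does in \cite[Proposition 8.10]{Fei} (see also \cite{Hal}),
we find the Picard group by descent as in \cite{FRS}, and we treat cohomology by
the diagonal method of \cite{ES,KW}. All of these arguments are given in full.

Section \ref{s1} states the results which we take for granted. Line bundles and
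cohomology are dealt with in Section \ref{s2}, and rationality, independently,
in Section \ref{s3}. In Section \ref{s4} we assemble the main theorem and follow
the induction through an example.

\section{Recollections on quotients}\label{s1}

\subsection{Quiver moduli}

We work over $\CC$. Fix a finite quiver $Q$ without oriented cycles, a dimension
vector $\dd=(d_i)_{i\in Q_0}$, and vector spaces $V_i$ of dimension $d_i$. We
assume that all $d_i$ are positive. This is implicit in the formula for the
Picard rank in \cite{FRS}, and is achieved by deleting the other vertices. We
write
$$\langle\dd,\ee\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\to j}d_ie_j,
\qquad \{\dd,\ee\}=\langle\dd,\ee\rangle-\langle\ee,\dd\rangle.$$
The group $G=\prod_i\GL(V_i)$ acts on
$$R=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j)$$
by $(gx)_\alpha=g_jx_\alpha g_i^{-1}$. This action factors through the quotient
$PG=G/\CC^*$ by the scalars. Let $\Stab(\dd)$ be the lattice of integral linear
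forms $\Theta(\ee)=\sum_i\Theta_ie_i$ with $\Theta(\dd)=0$. It contains the
\emph{canonical stability} $\{\dd,\_\}$, and it is identified with the character
group of $PG$ by
$$\Theta\mapsto\chi_\Theta,\qquad\chi_\Theta(g)=\prod_i\det(g_i)^{-\Theta_i}.$$

Fix $\Theta\in\Stab(\dd)$. A point of $R$ is \emph{$\Theta$-stable} if $\Theta$
is negative on the dimension vectors of all its proper non-zero
subrepresentations. Let $U\subset R$ be the set of stable points. We say that
$\dd$ is \emph{$\Theta$-coprime} if $\Theta(\ee)\neq0$ for all
$0\leq\ee\leq\dd$ other than $0$ and $\dd$; this forces $\gcd_i(d_i)=1$. We say
that $\dd$ is \emph{$\Theta$-amply stable} if $R\setminus U$ has codimension at
least two in $R$; this forces $U\neq\emptyset$.

A non-zero homomorphism between two representations in $U$ is invertible, since
otherwise the dimension vector $\ee$ of its image would satisfy both
$\Theta(\ee)<0$ and $\Theta(\dd-\ee)<0$. Hence every endomorphism of a stable
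point is scalar, and its stabilizer in $G$ is $\CC^*$. We refer to these facts
as Schur's lemma.

King's construction \cite{King}, combined with Luna's slice theorem \cite{Luna},
gives the following.

\begin{theorem}\label{git}
Suppose that $\dd$ is $\Theta$-coprime and that $U\neq\emptyset$. Then $U$ is
open in $R$, and it has a geometric quotient
$\pi:U\to M=M^{\Theta-{\rm st}}_\dd(Q)$, which is a principal $PG$-bundle. For
some $n\geq1$ there are polynomial functions $f_0,\ldots,f_s$ on $R$, with
$f_k(gx)=\chi_\Theta(g)^nf_k(x)$ and without common zero on $U$, which induce a
closed embedding $M\to\PP^s$.
\end{theorem}

We keep these hypotheses from now on. The variety $M$ is thus smooth,
irreducible and projective, of dimension
$\dim R-\dim PG=1-\langle\dd,\dd\rangle$. Pullback along $\pi$ identifies vector
bundles on $M$ with $PG$-equivariant vector bundles on $U$.

\subsection{Rational quotients}

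For a linear algebraic group $H$, an \emph{$H$-variety} is an irreducible
variety with a regular action of $H$. We use two classical facts of Rosenlicht
\cite{Ros}; see also \cite[\S\S1,2]{PV} for the first and
\cite[Corollary 4]{Bri} for the second.
\begin{itemize}
\item[(R1)] If $Y$ is an $H$-variety and $N\subset H$ is a closed normal
subgroup, then $\CC(Y)^N$ is the function field of an $H/N$-variety $Y/N$. On
suitable dense open subsets, the equivariant rational map $Y\dashrightarrow Y/N$
is a surjective morphism whose fibres are the $N$-orbits. This property
characterizes $Y/N$ birationally.
\item[(R2)] If the additive group $N=\CC$ acts non-trivially on $Y$, then
$\CC(Y)=\CC(Y)^N(t)$ for a transcendental element $t$ on which $N$ acts by the
translations $t\mapsto t+n$.
\end{itemize}

\section{Line bundles and cohomology}\label{s2}

\subsection{The anticanonical bundle and the Picard group}

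For a character $\chi$ of $PG$, let $\mathcal{L}(\chi)$ be the line bundle on
$M$ given by $U\times\CC$ with the action $g(x,v)=(gx,\chi(g)v)$. The functions
$f_k$ of Theorem \ref{git} are sections of
$\mathcal{L}(\chi_\Theta)^{\otimes n}$ which generate it and embed $M$. So
$\mathcal{L}(\chi_\Theta)$ is ample.

The differential of $\pi$ gives an exact sequence of equivariant bundles
$$0\to U\times{\rm Lie}(PG)\to U\times R\to\pi^*T_M\to0.$$
An element $g$ acts with determinant $1$ on
${\rm Lie}(PG)=(\bigoplus_i\End(V_i))/\CC$, and with determinant
$$\prod_{\alpha:i\to j}\det(g_j)^{d_i}\det(g_i)^{-d_j}=\chi_{\{\dd,\_\}}(g)$$
on $R$, because $\{\dd,\ee\}=\sum_{\alpha:i\to j}(d_je_i-d_ie_j)$. Therefore
$\det T_M\simeq\mathcal{L}(\chi_{\{\dd,\_\}})$.

Suppose now that $\dd$ is $\Theta$-amply stable. Then an invertible function on
$U$ extends to $R$ together with its inverse, and so it is constant. Every line
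bundle on the open subset $U$ of affine space is trivial. An equivariant
structure on it has the form $g(x,v)=(gx,c(g,x)v)$ with $c$ invertible, so $c$
is independent of $x$ and is a character. Hence every line bundle on $M$ is some
$\mathcal{L}(\chi)$. A trivialization of $\mathcal{L}(\chi)$ is an invertible
function $f$ on $U$ with $f(gx)=\chi(g)f(x)$, which exists only for $\chi=1$.
Altogether:

\begin{proposition}\label{lines}
The bundle $\mathcal{L}(\chi_\Theta)$ is ample, and
$\det T_M\simeq\mathcal{L}(\chi_{\{\dd,\_\}})$. If $\dd$ is $\Theta$-amply
stable, then $\Theta'\mapsto\mathcal{L}(\chi_{\Theta'})$ is an isomorphism
$\Stab(\dd)\to\Pic(M)$.
\end{proposition}

\subsection{The class of the diagonal}

Pick integers $a_i$ with $\sum_ia_id_i=1$. Twisting each $V_i$ by the character
$\prod_j\det(g_j)^{-a_j}$ makes it a $PG$-module and leaves $R$ unchanged. Let
$\mathcal{V}_i$ be the associated bundle on $M$.

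\begin{proposition}\label{coh}
The cycle map $A^*(M)\to H^*(M,\ZZ)$ is an isomorphism.
\end{proposition}

\begin{proof}
For $(x,y)\in U\times U$, the formula
$(u_i)_i\mapsto(u_jx_\alpha-y_\alpha u_i)_{\alpha:i\to j}$ defines a linear map
whose kernel is the space of homomorphisms from $x$ to $y$. These maps descend
to a map of bundles on $M\times M$,
$$\mathcal{A}=\bigoplus_i\mathcal{V}_i^*\boxtimes\mathcal{V}_i\longrightarrow
\mathcal{B}=\bigoplus_{\alpha:i\to j}\mathcal{V}_i^*\boxtimes\mathcal{V}_j.$$
This gives a section of $p^*\mathcal{B}\otimes\mathcal{O}(1)$ on the bundle of
lines $p:\PP(\mathcal{A})\to M\times M$. By Schur's lemma, $p$ maps its zero
locus bijectively onto the diagonal $\Delta$. The section is transversal to the
zero section: at a zero all $u_i$ are invertible, so already the derivative of
$(u_jx_\alpha-y_\alpha u_i)_\alpha$ with respect to $y$ is surjective. Hence
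$$[\Delta]=p_*c_{\rm top}(p^*\mathcal{B}\otimes\mathcal{O}(1)).$$
The right hand side is an integral polynomial in the Chern classes of
$\mathcal{A}$ and $\mathcal{B}$, and thus in those of the pullbacks of the
$\mathcal{V}_i$ from the two factors \cite[\S\S3.1, 3.2]{Ful}. So
$[\Delta]=\sum_\nu b_\nu\times b'_\nu$ with $b_\nu,b'_\nu\in A^*(M)$. As a
correspondence, $\Delta$ acts as the identity, whence
$$c=\sum_\nu\Big(\int_Mc\cdot b_\nu\Big)\,b'_\nu$$
for every class $c$ in $H^*(M,\ZZ)$ or in $A^*(M)$. The first case shows that
the cycle map is surjective, the second that it is injective.
\end{proof}

\section{Rationality}\label{s3}

In this section, we freely replace a variety with a group action by an
equivariantly birational one.

\subsection{Towers}

Let $H$ be a linear algebraic group. We regard a finite-dimensional $H$-module
$N$ as an additive group and write its actions additively, so that an action of
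$H\ltimes N$ satisfies $h(y+n)=hy+hn$. Stabilizers in $N$ are linear subspaces,
as are all closed subgroups of $N$.

An $H$-variety $Y$ is a \emph{tower} with \emph{layers} the $H$-modules
$N_1,\ldots,N_m$ if there are $H$-varieties
$$Y=Y_m,\ Y_{m-1},\ \ldots,\ Y_0={\rm point}$$
such that, for each $k\geq1$, the action on some model of $Y_k$ extends to
$H\ltimes N_k$, and $Y_k/N_k=Y_{k-1}$ as $H$-varieties. The action of $N_k$ may
have stabilizers. If it is trivial, the layer $N_k$ can be omitted. Towers have
three formal properties.
\begin{itemize}
\item[(T1)] \emph{A layer can be replaced by the subquotients of a filtration by
submodules.} Indeed, for $N'\subset N_k$ we insert $Y_k/N'$ between $Y_k$ and
$Y_{k-1}$.
\item[(T2)] \emph{The field $\CC(Y_l)$ is purely transcendental over $\CC(Y_k)$
for $k\leq l$.} To see this, forget $H$, make the layers one-dimensional by
(T1), and apply (R2).
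\item[(T3)] \emph{If a closed normal subgroup $J\subset H$ acts trivially on all
layers, then $Y/J$ is a tower for $H/J$ with the same layers.} Indeed, $J$
commutes with $N_k$, so it is normal in $H\ltimes N_k$. Thus $(H/J)\ltimes N_k$
acts on $Y_k/J$, and $(Y_k/J)/N_k=Y_{k-1}/J$.
\end{itemize}

\subsection{Loops and edges}

Let $L=\prod_i\GL(E_i)$ for a finite non-empty family of non-zero vector spaces
$E_i$. We call the $L$-module $\Hom(E_i,E_j)$ a \emph{loop} if $i=j$, and an
\emph{edge} if $i\neq j$. Let $z_j\in L$ be the central involution which is $-1$
on $E_j$ and $1$ on the other spaces.

\begin{lemma}\label{loops}
Let $Y$ be a tower for $L$ all of whose layers are loops.
\begin{itemize}
\item[(a)] Every $z_j$ acts trivially on $Y$.
\item[(b)] If $N$ is an edge and $0<s<\dim N$, there is no $L$-equivariant
rational map from $Y$ to the Grassmannian $\Gr_s(N)$.
\end{itemize}
\end{lemma}

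\begin{proof}
(a) By induction on $m$, the element $z_j$ acts trivially on $Y_{m-1}$. For
general $y\in Y$ we thus have $z_jy=y+n$ with some $n\in N_m$. Since $z_jn=n$,
we get $y=z_j^2y=y+2n$. The stabilizer of $y$ in $N_m$ is a linear subspace, so
it contains $n$, and $z_jy=y$.

(b) Choose a basis of $E_i$ and a root of unity $\zeta$ of order $\dim E_i$. Let
$\Gamma_i\subset\GL(E_i)$ be the finite group generated by
${\rm diag}(1,\zeta,\zeta^2,\ldots)$ and the cyclic shift of the basis. It acts
irreducibly on $E_i$, and its two generators commute up to a scalar. Hence, for
$\Gamma=\prod_i\Gamma_i$, every edge is an irreducible module, while every loop
is a sum of one-dimensional modules. By (T1), we may view $Y$ as a tower for
$\Gamma$ whose layers are one-dimensional and act non-trivially.

For this refined tower, we claim that a $\Gamma$-equivariant rational map
$Y_k\dashrightarrow\Gr_s(N)$ gives rise to one from $Y_{k-1}$. Use the function
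$t$ of (R2) to identify $Y_k$ birationally with $Y_{k-1}\times\PP^1$. If
$\gamma\in\Gamma$ acts on $N_k$ by the scalar $c$, then $t(\gamma y)-c\,t(y)$ is
$N_k$-invariant. Thus $\gamma$ acts by
$$(x,t)\mapsto(\gamma x,\,ct+b(x))\qquad\text{for some }b\in\CC(Y_{k-1}),$$
and sends a general point $(x,\infty)$ to $(\gamma x,\infty)$. A rational map to
a projective variety is defined at the general point of the divisor
$Y_{k-1}\times\{\infty\}$, and restricting to this divisor proves the claim.

Descending to the point $Y_0$, a map as in (b) would give a $\Gamma$-stable
subspace of $N$ of dimension $s$. This contradicts irreducibility.
\end{proof}

The next lemma says that the first edge of a tower can be moved past all loops
below it.

\begin{lemma}\label{edge}
In a tower for $L$, suppose that $N_1,\ldots,N_{k-1}$ are loops and that
$N_k=\Hom(E_i,E_j)$ is an edge acting non-trivially. Then $Y_k$ is
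$L$-equivariantly birational to $Y_{k-1}\times N_k$.
\end{lemma}

\begin{proof}
Let $s<\dim N_k$ be the dimension of the stabilizer in $N_k$ of a general point
$y\in Y_k$. This stabilizer is the kernel of the infinitesimal action
$N_k\to T_yY_k$, and it is constant along $N_k$-orbits. It therefore defines an
$L$-equivariant rational map $Y_{k-1}\dashrightarrow\Gr_s(N_k)$. Lemma
\ref{loops}(b) gives $s=0$.

By Lemma \ref{loops}(a), the involution $z_j$ preserves the general $N_k$-orbit.
So for general $y$ there is a unique $q(y)\in N_k$ with
$$z_jy=y-2q(y).$$
As the characteristic is zero, $q$ is a rational map. It is $L$-equivariant
because $z_j$ is central. Since $z_j$ acts on $N_k$ by $-1$, we have
$z_j(y+n)=(y+n)-2(q(y)+n)$, that is, $q(y+n)=q(y)+n$. Hence $q$ maps the general
orbit bijectively onto $N_k$. Together with the quotient map, it gives the
required birational map.
\end{proof}

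\subsection{The Euclidean algorithm}

\begin{proposition}\label{euclid}
Let $Y$ be a tower for $L=\prod_i\GL(E_i)$ whose layers are loops and edges.
Suppose that $\gcd_i(\dim E_i)=1$, and that the stabilizer in $L$ of a general
point of $Y$ is the group $\CC^*$ of scalars. Then $\CC(Y)^L$ is purely
transcendental over $\CC$.
\end{proposition}

\begin{proof}
We use induction on $\sum_i\dim E_i$, and omit all layers which act trivially.

Suppose first that only loops remain. By Lemma \ref{loops}(a), every $z_j$ fixes
$Y$ pointwise, so it is a scalar. This means that there is only one space $E_i$,
which then has dimension one. So $L=\CC^*$ acts trivially, and
$\CC(Y)^L=\CC(Y)$ is purely transcendental by (T2).

Otherwise, let $N_k=\Hom(E_i,E_j)$ be the first edge. By Lemma \ref{edge}, we
may take $Y_k=Y_{k-1}\times N_k$.

\emph{Step 1: fixing the edge.} For $l\geq k$, let $q_l:Y_l\dashrightarrow N_k$
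be the map to $Y_k$ followed by the projection. It is $L$-equivariant, and
$N_l$-invariant if $l>k$. Its domain of definition is stable under the same
groups, so we may assume that $q_l$ is a morphism. Choose a general
$\xi\in N_k$, let $P\subset L$ be its stabilizer, and put $F_l=q_l^{-1}(\xi)$.

By (T2), the field $\CC(Y_l)$ is purely transcendental over $\CC(N_k)$, so $F_l$
is irreducible. For $l>k$, the group $P\ltimes N_l$ acts on $F_l$. As $\xi$ is
general, $F_l$ and $F_{l-1}$ meet the open subsets on which
$Y_l\dashrightarrow Y_{l-1}$ has the $N_l$-orbits as fibres, and so
$F_l/N_l=F_{l-1}$ by (R1). Thus the sequence
$$F=F_m,\ \ldots,\ F_{k+1},\ F_k=Y_{k-1},\ \ldots,\ Y_0$$
makes $F$ a tower for $P$, with layers $N_l$ for $l\neq k$.

The map $\xi$ has maximal rank, so its orbit $L\xi$ is open in $N_k$. The
preimage of this orbit in $Y$ is $L\times^PF$. Consequently
$\CC(Y)^L=\CC(F)^P$, and a general point of $F$ has stabilizer $\CC^*$ in $P$.

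\emph{Step 2: dividing by the unipotent radical.} We define a new family
$(E'_r)$ of vector spaces. If $\xi$ is injective, replace $E_j$ by $\coker\xi$,
and discard this space if it is zero. If not, $\xi$ is surjective, and we
replace $E_i$ by $\ker\xi$. The greatest common divisor of the dimensions is
unchanged, and their sum decreases. The group $P=\{g\in L: g_j\xi=\xi g_i\}$
acts on the new spaces, and the resulting homomorphism
$$P\to L'=\prod_r\GL(E'_r)$$
is surjective. Let $J$ be its kernel.

As a $P$-module, the space we have replaced is an extension of members of the
new family, by the sequence
$$0\to E_i\to E_j\to\coker\xi\to0\qquad\text{or}\qquad
0\to\ker\xi\to E_i\to E_j\to0.$$
Hence every layer of $F$ has a $P$-stable filtration whose subquotients are
loops and edges for $L'$. The group $J$ acts trivially on these. By (T1) and
(T3), the variety $Y'=F/J$ is a tower for $L'$ whose layers are loops and edges.
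By (R1), the stabilizer in $L'$ of a general point $Jy$ of $Y'$ is the image of
the stabilizer of $y$ in $P$, which is the group of scalars. The induction
hypothesis now applies to
\[\CC(Y')^{L'}=\CC(F)^P=\CC(Y)^L.\qedhere\]
\end{proof}

The space $R$ is a tower for $G$ with one edge for each arrow: number the
arrows, let $Y_k$ be the sum of the first $k$ summands of $R$, and let the
$k$-th summand act on $Y_k$ by translation. Its general stabilizer is $\CC^*$ by
Schur's lemma, and $\gcd_i(d_i)=1$ by coprimality. Since $\CC(M)=\CC(R)^G$, we
obtain:

\begin{corollary}\label{rational}
The variety $M$ is rational.
\end{corollary}

\section{Fano quiver moduli}\label{s4}

\subsection{The main theorem}

It remains to specialize to the canonical stability.

\begin{theorem}[{\cite[Theorem 4.2]{FRS}}]\label{main}
Let $Q$ be acyclic, let $\Theta=\{\dd,\_\}$, and suppose that $\dd$ is
$\Theta$-coprime and $\Theta$-amply stable. Then $M=M_\dd^{\Theta-{\rm st}}(Q)$
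is a smooth irreducible projective Fano variety. Its dimension is
$1-\langle\dd,\dd\rangle$, its Picard rank is $|Q_0|-1$, and its index is
$\gcd_i(\Theta_i)$. It is rational, and all of its cohomology is algebraic.
\end{theorem}

\begin{proof}
Ample stability gives $U\neq\emptyset$. Smoothness, irreducibility, projectivity
and the dimension were noted after Theorem \ref{git}. By Proposition
\ref{lines}, the bundle $\det T_M\simeq\mathcal{L}(\chi_\Theta)$ is ample, so
$M$ is Fano. The same proposition identifies $\Pic(M)$ with the lattice
$\Stab(\dd)$ of rank $|Q_0|-1$, and the anticanonical class with $\Theta$. For a
positive integer $r$, the form $\Theta/r$ lies in $\Stab(\dd)$ exactly when $r$
divides every $\Theta_i$, which gives the index. The last two assertions are
Corollary \ref{rational} and Proposition \ref{coh}.
\end{proof}

\subsection{An example -- the Kronecker quiver with three arrows}

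Let $Q$ have three arrows from a vertex $i$ to a vertex $j$, and let
$\dd=(2,3)$. We fix the first arrow as an inclusion of $E=V_i$ into $V_j$, with
one-dimensional cokernel $C$. Choosing a splitting $V_j=E\oplus C$, we write
each of the other two arrows as a pair $(X,v)\in\End(E)\oplus\Hom(E,C)$. An
element $w$ of $J=\Hom(C,E)$ acts on both pairs by $(X,v)\mapsto(X+wv,v)$. The
quotient by $J$ is a tower for $\GL(E)\times\GL(C)$ with layers
$$\Hom(E,C),\quad\End(E),\quad\Hom(E,C),\quad\End(E).$$
The second layer acts with the two-dimensional stabilizers $\{wv:w\in J\}$, so
actions which are not free occur after a single step. The induction runs through
the dimensions $(2,3)$, $(2,1)$, $(1,1)$, $(1)$, with towers of dimension $18$,
$10$, $7$, $6$. The last of these is birational to $M$, and is rational by (T2).

\end{document}
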